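\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\HH{\mathbb H}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\LL{\mathcal L}
\def\TT{\mathcal T}
\def\SL{\mathrm{SL}}
\def\Hdim{\dim_{\mathrm H}}

\title{Hurwitz constants not attained by closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a hyperbolic surface of finite area with one cusp. The best constant in the approximation of real numbers by the parabolic points of $S$ is called its Hurwitz constant. It is the infimum of the heights of the closed geodesics of $S$, and in genus one this infimum is a minimum. We show that in every genus $g\ge2$ it need not be attained: there are surfaces whose lowest geodesics form a Sturmian minimal set. For these surfaces the Lagrange spectrum has positive Hausdorff dimension in every neighbourhood of its minimum. The surfaces with no lowest closed geodesic form a set of Hausdorff codimension at most one in Teichm\"uller space.
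\end{abstract}

\maketitle

\section{Introduction}

The real numbers that are hardest to approximate by rationals are quadratic irrationals. In 1891, Hurwitz \cite{Hu} made this precise.

\medskip
\noindent{\bf Hurwitz theorem}
{\it For every irrational $\xi$ there are infinitely many fractions $p/q$ with $|\xi-p/q|<1/(\sqrt5\,q^2)$. For $\xi=(1+\sqrt5)/2$, the constant $\sqrt5$ cannot be increased.}
\medskip

By the earlier work of Markoff \cite{Ma}, the constant $\sqrt5$ is also isolated: it can be replaced by $\sqrt8$ for all irrationals not equivalent to the golden mean.

In 1917, Ford \cite{Fo} proved Hurwitz theorem by means of the action of the modular group on the upper half-plane $\HH$. In this form the problem makes sense for other Fuchsian groups. Let $\Gamma\subset\SL_2(\RR)$ be a discrete group such that $S=\Gamma\backslash\HH$ has finite area and exactly one cusp. We say that a non-zero vector $(p,q)$ \emph{represents} the point $p/q\in\RR\cup\{\infty\}$, and we fix a vector $v$ representing a parabolic point of $\Gamma$. For a non-parabolic $\xi\in\RR$, put
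\[
L(\xi):=\limsup_{(p,q)\in\Gamma v,\ |q|\to\infty}\frac1{|q|\,|q\xi-p|}.
\]
The set $\LL(S)$ of finite values of $L$ is the \emph{Lagrange spectrum}, and
\[
H(S):=\inf\LL(S)
\]
is the \emph{Hurwitz constant}. Another choice of $v$ only multiplies $L$ by a constant.

These quantities have a geometric meaning. For $z\in\HH$ and a complete geodesic $\gamma$, set
\[
N_z(p,q):=\frac{|p-zq|^2}{\operatorname{Im}z},\qquad
h(z):=\max_{w\in\Gamma v}\frac1{N_z(w)},\qquad
M(\gamma):=2\sup_{z\in\gamma}h(z).
\]
The function $h$ descends to $S$ and tends to infinity in the cusp. We call $M(\gamma)$ the \emph{height} of $\gamma$. Then $H(S)=\min_\gamma M(\gamma)$, and the geodesics realizing this minimum are called the \emph{lowest} ones. The fixed points of hyperbolic elements of $\Gamma$ play the role of quadratic irrationals: at such a point, $L$ equals the height of the corresponding closed geodesic.

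In 1976, A.~L.~Schmidt \cite{Sc} extended Markoff's theory to once-punctured tori, and in 1986 Haas \cite{Ha} gave it a geometric form. On every such torus the lowest geodesics are the shortest simple closed ones. Haas and Series \cite{HS} determined the Hurwitz constants of the Hecke groups, which are again attained by closed geodesics. In 2002, Hersonsky and Paulin \cite{HP} showed, in the much wider setting of negatively curved manifolds, that the Hurwitz constant is given by the infimum of the heights of closed geodesics.

This leads to the question whether the infimum is always a minimum, that is, whether every one-cusped surface has its own golden mean. One may also ask whether $H(S)$ is always isolated in $\LL(S)$. Results on related spectra point to a positive answer. Answering a question of Yoccoz, Moreira \cite{Mo} proved that for typical functions on a horseshoe of a surface diffeomorphism, the minimum of the dynamical Lagrange spectrum is isolated and comes from a periodic orbit. Hubert, Leli\`evre, Marchese and Ulcigrai \cite{HLMU} found an isolated minimum in the Lagrange spectrum of a square-tiled surface, although the spectrum just above it has a rich structure.

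The restriction to one cusp is essential here. If there are other cusps, which $h$ does not see, then low geodesics may escape into them. This happens in Scott's theorem \cite{Sco} on fractions of prescribed parity. With one cusp the low geodesics stay in a compact set, and we know of no earlier example in which the infimum is not attained.

We show that both questions have a negative answer in every genus greater than one. Denote by $\Sigma_\theta\subset\{0,1\}^\ZZ$ the Sturmian subshift of irrational slope $\theta$.

\begin{theorem}\label{main}
For every $g\ge2$ there is a hyperbolic surface $S=\Gamma\backslash\HH$ of genus $g$, of finite area and with one cusp, such that
\[
M(\gamma)>H(S)\qquad\text{for every closed geodesic }\gamma.
\]
More precisely, there are $A_0,A_1\in\Gamma$ and an irrational $\theta$ such that the lowest geodesics of $S$ are, up to orientation, the projections of the geodesics with endpoints
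\[
\lim_{n\to\infty}A_{x_{-1}}^{-1}\cdots A_{x_{-n}}^{-1}(-1)
\quad\text{and}\quad
\lim_{n\to\infty}A_{x_0}\cdots A_{x_n}(1),\qquad x\in\Sigma_\theta.
\]
\end{theorem}

On these surfaces the spectrum does not begin with a discrete part. We write $\Hdim$ for the Hausdorff dimension.

\begin{theorem}\label{spectrum}
For the surfaces constructed in Theorem~\ref{main} and every $\varepsilon>0$,
\[
\Hdim\big(\LL(S)\cap[H(S),H(S)+\varepsilon]\big)>0.
\]
\end{theorem}

Recall that the Teichm\"uller space $\TT_{g,1}$ of one-cusped surfaces of genus $g$ has dimension $6g-4$.

\begin{theorem}\label{size}
Let $g\ge2$, and let $E_g\subset\TT_{g,1}$ be the set of surfaces whose Hurwitz constant is not attained by a closed geodesic. Then
\[
\Hdim E_g\ge 6g-5.
\]
\end{theorem}

\begin{remark}
By the results of Schmidt and Haas, $E_1$ is empty, so the range of $g$ is optimal. We do not decide whether $E_g$ has measure zero. The surfaces of Theorem~\ref{main} are obtained by a limiting process, but Example~\ref{ex1} gives an explicit surface whose Hurwitz constant is not isolated.
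\end{remark}

Sturmian sequences are known to be the last survivors of the doubling map with a hole, see Glendinning and Sidorov \cite{GS}. They also give the counterexample of Bousch and Mairesse \cite{BM} to the finiteness conjecture for matrix products. Renormalization by Sturmian substitutions, which we use below, is a standard tool in such problems. In our case the constraints depend on the past and on the future of an orbit at the same time, and they must come from a single cusp. We achieve this with the $\lambda$-lengths of Penner \cite{Pe}.

The paper is organized as follows. Section~\ref{sec_symb} describes the sequences that satisfy two opposite constraints. In Section~\ref{sec_surf} we construct a family of surfaces and code their low geodesics. Theorem~\ref{main} is proved in Section~\ref{sec_main}, and Theorems~\ref{spectrum} and~\ref{size} in Section~\ref{sec_rest}. The last section contains two explicit examples.

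\section{Nested structure of the survivors}\label{sec_symb}

Let $\Sigma=\{0,1\}^\ZZ$ and let $\sigma$ be the shift. The future and the past of $x\in\Sigma$ are
\[
x^+=x_0x_1x_2\cdots,\qquad x^-=x_{-1}x_{-2}x_{-3}\cdots.
\]
One-sided sequences are ordered lexicographically. A \emph{gap} of $x$ is the number of zeros between two consecutive ones. We denote by $\mathbf 0$ the zero sequence and by $\delta$ the sequence whose only one is at position $0$.

A \emph{weight} is a positive function $r$ on finite words such that
\[
r(ww')\asymp r(w)r(w')\qquad\text{and}\qquad\lim_{n\to\infty}\max_{|w|=n}r(w)=0.
\]
Here $\asymp$ means that the ratio lies between two positive constants. A pair $(F,G)$ of continuous real functions on $\Sigma$ is called \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(a)] $G(x)$ is strictly increasing in $x^+$ for fixed $x^-$, and in $x^-$ for fixed $x^+$.
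\item[(b)] There are weights $r^+$ and $r^-$ such that
\[
F(x)-F(y)\asymp r^\pm(w)
\]
whenever $x^\mp=y^\mp$, $x^\pm$ begins with $w0$ and $y^\pm$ begins with $w1$.
\end{itemize}
In particular $F$ is strictly decreasing in $x^+$ and in $x^-$. For an admissible pair, put
\[
\Phi(x)=\sup_{n\in\ZZ}F(\sigma^nx),\qquad\Psi(x)=\sup_{n\in\ZZ}G(\sigma^nx),
\]
and define the set of \emph{survivors}
\[
X(P,Q)=\{x\in\Sigma:\ \Phi(x)\le P,\ \Psi(x)\le Q\}.
\]
The set $\{(x,P,Q):x\in X(P,Q)\}$ is closed.

For $x$ with $x_0=1$, let $\hat G(x)=\max(G(x),G(\sigma x))$. This function is strictly increasing in $x_1x_2\cdots$ and in $x_{-1}x_{-2}\cdots$. The \emph{corner} of $(F,G)$ is the point
\[
c=\big(F(\mathbf0),\hat G(\delta)\big)\in\RR^2.
\]
Note that $\mathbf 0\in X(c)$.

For $N\ge1$, consider the substitution
\[
\varphi_N:\quad0\mapsto0^{N+1}1,\qquad1\mapsto0^N1.
\]
It acts on $\Sigma$, the image of $x_0$ starting at position $0$. Then
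\begin{equation}\label{sides}
(\varphi_Nx)^+=\varphi_N(x^+),\qquad(\varphi_Nx)^-=1\,\varphi_N(x^-).
\end{equation}
Define
\[
F'(x)=\max_{0\le j<|\varphi_N(x_0)|}F(\sigma^j\varphi_Nx),\qquad
G'(x)=\hat G(\sigma^{-1}\varphi_Nx).
\]
The objects attached to $(F',G')$ are denoted with a prime.

\begin{lemma}\label{renorm}
Let $(F,G)$ be admissible. Then $(F',G')$ is admissible for every $N$, and $c'\to c$ as $N\to\infty$. Moreover, the following hold for all large $N$.

\noindent{\rm(i)} $\Phi(\varphi_Nx)=\Phi'(x)$ and $\Psi(\varphi_Nx)=\Psi'(x)$ for all $x\in\Sigma$.

\noindent{\rm(ii)} If all gaps of $y$ are at least $N+2$, then $\Psi(y)\le\Psi(\varphi_Nx)$ for all $x\in\Sigma$.

\noindent{\rm(iii)} For all $(P,Q)$ in some neighbourhood of $c'$, every element of $X(P,Q)$ is a shift of an element of $\varphi_N(X'(P,Q))$.
\end{lemma}

\begin{proof}
If two one-sided sequences begin with $w0$ and $w1$, then their images begin with $\varphi_N(w)0^N0$ and $\varphi_N(w)0^N1$. By \eqref{sides}, $G'$ satisfies (a).

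We check (b) for $F'$ with the weights $r^\pm\circ\varphi_N$; the constants may depend on $N$. Let $x,y,w$ be as in (b). If $x_0=y_0$, then each of the differences $F(\sigma^j\varphi_Nx)-F(\sigma^j\varphi_Ny)$, $0\le j<|\varphi_N(x_0)|$, is $\asymp r^\pm(\varphi_N(w))$. Hence so is $F'(x)-F'(y)$. If $x_0\ne y_0$, then $x^-=y^-$, $w$ is empty, $x_0=0$ and $y_0=1$. For $0\le j\le N$, the same difference is now $\asymp r^+(0^{N-j})$. Thus $F'(x)-F'(y)$ is bounded below by a positive constant, and it is clearly bounded above.

The first coordinate of $c'$ lies between $F(\sigma^{\lfloor N/2\rfloor}\varphi_N\mathbf0)$ and $F(\mathbf0)$. Also $\sigma^{-1}\varphi_Nx\to\delta$ uniformly in $x$. By continuity, $c'\to c$.

(i) The first equality holds by definition. For the second, note that by (a),
\[
G(y)\le\max\big(G(\sigma^{-1}\delta),G(\sigma^2\delta)\big)<\hat G(\delta)
\]
if $y$ contains at most one $1$ and $y_{-1}=y_0=0$. By uniform continuity, the inequality $G(y)<\hat G(\delta)$ remains true for all $y$ with $y_{-1}=y_0=0$ whose gaps are large enough. On the other hand, $\hat G\ge\hat G(\delta)$. So for large $N$,
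\begin{equation}\label{ones}
\Psi(y)=\sup\{\hat G(\sigma^ny):y_n=1\}\qquad\text{if $y\neq\mathbf0$ has all its gaps $\ge N$}.
\end{equation}
For $y=\varphi_Nx$, this is the second equality.

(ii) This follows from \eqref{ones} and the monotonicity of $\hat G$, since the gaps of $\varphi_Nx$ are at most $N+1$.

(iii) Let $K$ be a large integer depending only on $F$. If $x$ has a gap smaller than $K$, then $\Psi(x)\ge\hat G(\delta_K)>\hat G(\delta)$, where $\delta_K$ has ones exactly at the positions $0$ and $K$. Since $c'\to c$, for all large $N\ge K$ the gaps of every element of $X(c')$ are at least $K$. Fix $x\in X(c')$.

We claim that $x$ does not contain the word $0^{N+2}$. Let $z$ be a shift of $\varphi_N\mathbf0$ with $F(z)=F'(\mathbf0)$. Then
\[
z^-=0^j10^{N+1}1\cdots,\qquad z^+=0^k10^{N+1}1\cdots,\qquad j+k=N+1.
\]
Assume $r^+(0^k)\ge r^-(0^j)$, the other case being symmetric. If $x$ contains $0^{N+2}$, we may shift it so that $x^-$ begins with $0^j$ and $x^+$ begins with $0^{k+1}$. Replacing the future of $z$ by $x^+$ increases $F$ by at least $C^{-1}r^+(0^k)$, where $C$ depends only on $F$. Next replace the past by $x^-$. If $x^-\le z^-$, then $F$ does not decrease. If $x^->z^-$, then both begin with $0^j10^K$, and $F$ decreases by at most
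\[
C\,r^-(0^j)\sup_{|w|>K}r^-(w).
\]
For $K$ large, this is less than $C^{-1}r^+(0^k)$. Hence $F(x)>F'(\mathbf0)$, which contradicts $x\in X(c')$.

It follows that on each side of any one in $x$ we read a sequence which is at least $(0^{N+1}1)^\infty$. Suppose that $x$ has a gap smaller than $N$. The value of $\hat G$ at the left end of this gap is then greater than $G'(\delta)$, and the value at its right end is greater than $G'(\sigma\delta)$. Thus $\Psi(x)$ exceeds the second coordinate of $c'$, a contradiction.

Therefore $X(c')$ is disjoint from the compact set of those $x$ for which $x^+$ begins with $0^{N+2}$ or with $10^m1$, $m<N$. By closedness, the same is true of $X(P,Q)$ for $(P,Q)$ near $c'$. As $X(P,Q)$ is shift invariant, each of its elements is a shift of some $\varphi_Ny$, and $y\in X'(P,Q)$ by (i).
\end{proof}

A sequence is \emph{balanced} if the numbers of ones in any two of its factors of equal length differ by at most one. We use the following classical facts.

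\begin{fact}[\cite{MH}; \cite{Lo}, Chapter 2]\label{sturm}
The substitutions $\varphi_N$ map Sturmian words to Sturmian words, and Sturmian words are balanced. In a balanced sequence the letter $1$ has a frequency. For irrational $\theta$, the balanced elements of $\Sigma$ with frequency $\theta$ form the subshift $\Sigma_\theta$, which is minimal and has no periodic point.
\end{fact}

\begin{lemma}\label{trap}
Let $(F,G)$ be admissible. Every neighbourhood of its corner contains a point $c_*=(P_*,Q_*)$ such that $X(c_*)=\Sigma_\theta$ for some irrational $\theta$. Moreover, no $x\in\Sigma$ satisfies both $\Phi(x)<P_*$ and $\Psi(x)<Q_*$.
\end{lemma}

\begin{proof}
Put $(F_0,G_0)=(F,G)$, and let $U_0$ be a given compact neighbourhood of its corner $c_0$. Suppose that $(F_k,G_k)$ is admissible and that $U_k$ is a compact neighbourhood of its corner $c_k$. Apply Lemma~\ref{renorm} with $N=N_{k+1}$ so large that (i)--(iii) hold and that the corner $c_{k+1}$ of $(F_{k+1},G_{k+1}):=(F_k',G_k')$ is interior to $U_k$. Choose a compact neighbourhood $U_{k+1}\subset U_k$ of $c_{k+1}$, of diameter less than $1/(k+1)$, on which (iii) holds. The sets $U_k$ shrink to the point $c_*=\lim c_k$.

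By (i), $X(c_k)$ contains $\varphi_{N_1}\cdots\varphi_{N_k}\mathbf0$. By compactness, $X(c_*)\ne\emptyset$. Let $x^{(0)}\in X(c_*)$. By (iii), there are sequences $x^{(k)}$ such that $x^{(k-1)}$ is a shift of $\varphi_{N_k}x^{(k)}$ for all $k\ge1$. Each factor of $x^{(k)}$ is contained in the image of a word of two letters under $\varphi_{N_{k+1}}\cdots\varphi_{N_m}$, for some $m$. Every word of two letters occurs in a Sturmian word. So $x^{(k)}$ is balanced by Fact~\ref{sturm}. Its frequency $\theta_k$ satisfies $\theta_{k-1}=1/(N_k+2-\theta_k)$, whence $0<\theta_k<1$ and
\[
\theta_0=\theta:=\cfrac1{N_1+2-\cfrac1{N_2+2-\cdots}}.
\]
If $\theta$ were rational, the denominators of the $\theta_k$ would decrease strictly forever. Thus $\theta$ is irrational and $X(c_*)\subset\Sigma_\theta$. Equality follows from minimality.

Finally, suppose $\Phi(x)<P_*$ and $\Psi(x)<Q_*$. For each $n$, some word of length $n$ occurs twice in $x$. Hence there is a periodic sequence all of whose factors of length $n$ occur in $x$. For large $n$ it belongs to $X(c_*)$ by uniform continuity, which is impossible.
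\end{proof}

\section{A family of surfaces and its low geodesics}\label{sec_surf}

We begin with some general formulae. We have $N_{Az}(Aw)=N_z(w)$ for $A\in\SL_2(\RR)$, and $N_z(1,0)=1/\operatorname{Im}z$. Hence $z\mapsto\log N_z(w)$ is $1$-Lipschitz. It also follows that for the geodesic $\gamma$ with endpoints $\xi,\eta\in\RR$ and for $w=(p,q)$,
\begin{equation}\label{Mw}
M(\gamma,w):=\sup_{z\in\gamma}\frac2{N_z(w)}=\frac{|\xi-\eta|}{|p-\xi q|\,|p-\eta q|}.
\end{equation}
By definition, $M(\gamma)=\sup_{w\in\Gamma v}M(\gamma,w)$.

On the vertical line $z=\xi+it$, the maximum of $2/N_z(p,q)$ is $1/(|q||q\xi-p|)$, and it is taken at $t=|\xi-p/q|$. Since $\Gamma v$ is discrete and $h$ is bounded away from zero, we get $L(\xi)=2\limsup_{t\to0}h(\xi+it)$. Consequently, $L(\xi)$ is finite exactly when a ray ending at $\xi$ is bounded in $S$, and in that case
\begin{equation}\label{LM}
L(\xi)=\max\{M(\gamma):\ \gamma\text{ lies in the $\omega$-limit set of the ray}\}.
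\end{equation}
Also $L(\xi)\le M(\gamma)$ if $\xi$ is an endpoint of $\gamma$. This gives $H(S)=\min_\gamma M(\gamma)$.

An ideal polygon is \emph{decorated} if each vertex is given a vector representing it, up to sign. We identify the vertices with these vectors. The \emph{$\lambda$-length} of the geodesic joining $w_1$ and $w_2$ is $\lambda(w_1,w_2)=|\det(w_1,w_2)|$.

\begin{fact}[Penner \cite{Pe}]\label{penner}
Fix an ideal triangulation of the surface of genus $g$ with one puncture. Give its $6g-3$ edges arbitrary positive $\lambda$-lengths, and glue the corresponding decorated triangles so that the decorations match. The result is a complete hyperbolic surface of finite area with a decorated cusp. This defines a diffeomorphism from $\RR_{>0}^{6g-3}$ onto $\TT_{g,1}\times\RR_{>0}$, where the last factor records the scale of the decoration.
\end{fact}

The next lemma is an elementary form of the duality between the Ford domain and the decomposition of Epstein and Penner \cite{EP}.

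\begin{lemma}\label{tile}
Suppose that $\HH$ is tiled by the $\Gamma$-translates of finitely many decorated ideal polygons with vertex set $\pm\Gamma v$.

\noindent{\rm(i)} If $\gamma$ crosses a side of $\lambda$-length $\lambda$, then $M(\gamma)\ge2/\lambda$.

\noindent{\rm(ii)} Assume that for each tile, each side $(w_1,w_2)$ and each other vertex $w_3$ of it,
\begin{equation}\label{acute}
\lambda(w_1,w_2)^2<\lambda(w_1,w_3)^2+\lambda(w_2,w_3)^2.
\end{equation}
Then $M(\gamma)$ is the supremum of $M(\gamma,w)$ over the vertices $w$ of the tiles met by $\gamma$.
\end{lemma}

\begin{proof}
Let $z$ lie on the side $(w_1,w_2)$. Moving this side to the imaginary axis, we see that $w_1$ and $w_2$ are orthogonal for the quadratic form $N_z$, and that
\[
N_z(w_1)N_z(w_2)=\lambda(w_1,w_2)^2.
\]
This proves (i).

For (ii), write $w_3=\alpha_1w_1+\alpha_2w_2$. By \eqref{acute}, $\alpha_1^2+\alpha_2^2>1$. Thus
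\[
N_z(w_3)=\alpha_1^2N_z(w_1)+\alpha_2^2N_z(w_2)\ge\min\big(N_z(w_1),N_z(w_2)\big).
\]
On each tile, let $\tilde h(z)$ be the maximum of $1/N_z(w)$ over its vertices. By the last inequality, these definitions agree on common sides. So $\log\tilde h$ is $1$-Lipschitz on $\HH$. Now take any $z\in\HH$ and any vertex $w$, and let $z_t$ be the point at distance $t$ from $z$ in the direction of $w$. For large $t$ it lies in a tile having $w$ as a vertex. Hence
\[
\tilde h(z)\ge e^{-t}\tilde h(z_t)\ge\frac{e^{-t}}{N_{z_t}(w)}=\frac1{N_z(w)}.
\]
Therefore $\tilde h=h$, and (ii) follows.
\end{proof}

We now define a surface of genus $2$. Put
\begin{equation}\label{base}
\begin{gathered}
A_0=\frac1{\sqrt{105}}\begin{pmatrix}13&2\\32&13\end{pmatrix},\qquad
A_1=\frac1{\sqrt{480}}\begin{pmatrix}44&91\\16&44\end{pmatrix},\\
P=8,\qquad Q=\frac{19}8,\qquad\rho=1,
\end{gathered}
\end{equation}
and
\begin{equation}\label{vectors}
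v_0=\big(0,\sqrt{P/2}\big),\qquad v_\infty=\big(\sqrt{Q/2},0\big),\qquad v_+=(\rho,\rho),
\end{equation}
and let $v_-=(-1,1)$. The eight vectors
\[
v_-,\quad v_0,\quad A_0v_0,\quad A_0v_-,\quad v_+,\quad A_1v_-,\quad A_1v_\infty,\quad v_\infty
\]
represent the points
\[
-1<0<\tfrac2{13}<\tfrac{11}{19}<1<\tfrac{47}{28}<\tfrac{11}4<\infty.
\]
They span a decorated octagon, which we cut into four tiles:
\begin{align*}
T_-&=(v_-,v_0,v_\infty),&R_0&=(v_0,A_0v_0,A_0v_-,v_+),\\
T_+&=(v_0,v_+,v_\infty),&R_1&=(v_+,A_1v_-,A_1v_\infty,v_\infty).
\end{align*}
The squares of the $\lambda$-lengths are as follows.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\text{sides, in order}&\text{diagonals}\\\hline
T_-&4,\ \frac{19}4,\ \frac{19}{16}&\\
T_+&4,\ \frac{19}{16},\ \frac{19}4&\\
R_0&\frac{64}{105},\ 4,\ \frac{64}{105},\ 4&\frac{484}{105},\ \frac{484}{105}\\
R_1&\frac{361}{480},\ \frac{19}{16},\ \frac{361}{480},\ \frac{19}{16}&\frac{931}{480},\ \frac{931}{480}
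\end{array}
\end{equation}
We glue the sides of the octagon in pairs, matching the decorated vertices in the indicated order:
\begin{align*}
(v_0,v_-)&\sim(A_0v_0,A_0v_-),&(v_0,A_0v_0)&\sim(v_+,A_0v_-),\\
(v_\infty,v_-)&\sim(A_1v_\infty,A_1v_-),&(v_\infty,A_1v_\infty)&\sim(v_+,A_1v_-).
\end{align*}
The two gluings on the left are realized by $A_0$ and $A_1$. The two on the right are possible because the $\lambda$-lengths agree. Each gluing reverses the boundary orientation, and all eight vertices are identified. By Fact~\ref{penner}, we obtain a hyperbolic surface of genus $2$ with one cusp.

For $g>2$, we first attach to the side $(v_0,A_0v_0)$ a triangulated ideal polygon with $4g-7$ further sides. The new side issuing from $v_0$ takes the place of $(v_0,A_0v_0)$ in the gluing with $(v_+,A_0v_-)$. The other $4g-8$ are glued according to a product of $g-2$ commutators. Again all vertices are identified, and the genus is $g$. Counting glued sides once, the attached polygon has $6g-12$ edges besides $(v_0,A_0v_0)$. Let $\ell\in\RR_{>0}^{6g-12}$ be the list of their $\lambda$-lengths divided by $\lambda(v_0,A_0v_0)$, and let $\ell_0$ be the entry of the side glued to $(v_+,A_0v_-)$. For the moment all entries are $1$. For $g=2$ we put $\ell_0=1$.

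Next we let the parameter
\[
\mathbf p=(A_0,A_1,\rho,\ell,P,Q)\in\SL_2(\RR)^2\times\RR_{>0}^{6g-9}
\]
vary near the value $\mathbf p_0$ just described. We keep the definitions \eqref{vectors}, and we determine $v_-$ near $(-1,1)$ by the gluing conditions
\begin{equation}\label{glue}
\lambda(v_+,A_0v_-)=\ell_0\,\lambda(v_0,A_0v_0),\qquad\lambda(v_+,A_1v_-)=\lambda(v_\infty,A_1v_\infty).
\end{equation}
Near $\mathbf p_0$ these are two linear equations in $v_-$. For the values \eqref{base} of $A_0,A_1,\rho$, for $\ell_0=1$ and $v_-=(p,q)$, they read
\[
-19p-11q=P,\qquad28p+47q=8Q.
\]
The determinant is not zero, so $v_-$ is a smooth function of $\mathbf p$. The same gluing now gives a surface $S_{\mathbf p}=\Gamma\backslash\HH$ with $A_0,A_1\in\Gamma$. We compute $L$ and $M$ on $S_{\mathbf p}$ with $v=v_\infty$.

For $x\in\Sigma$, put
\[
u(x)=\lim_{n\to\infty}A_{x_0}\cdots A_{x_n}(1),\qquad
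s(x)=-\lim_{n\to\infty}A_{x_{-1}}^{-1}\cdots A_{x_{-n}}^{-1}(-1),
\]
and let $\gamma_x$ be the geodesic from $-s(x)$ to $u(x)$. Note that $s$ is obtained from $x^-$ as $u$ is from $x^+$, with the maps $\xi\mapsto-A_i^{-1}(-\xi)$ in place of $A_i$. These maps also have positive matrices, so both limits exist. At $\mathbf p_0$ they coincide with the $A_i$. At $\mathbf p_0$, moreover, the fixed points of $A_0$ are $\pm\frac14$, and those of $A_1$ are $\pm\beta$ with $\beta=\sqrt{91}/4<\frac{12}5$. As $A_0(\infty)=\frac{13}{32}$ and $A_1(\frac14)=\frac{17}8$, we have there
\begin{equation}\label{range}
u(x)\in\big[\tfrac14,\tfrac{13}{32}\big]\ \text{ if }x_0=0,\qquad
u(x)\in\big[\tfrac{17}8,\beta\big]\ \text{ if }x_0=1,
\end{equation}
and likewise for $s(x)$ and $x_{-1}$. Define
\begin{equation}\label{FG}
F=\frac1u+\frac1s,\qquad G=u+s.
\end{equation}
This pair depends only on $(A_0,A_1)$.

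\begin{lemma}\label{coding}
There is a neighbourhood $V$ of $\mathbf p_0$ such that the following hold for $\mathbf p\in V$.

\noindent{\rm(i)} The pair \eqref{FG} is admissible. Its corner depends continuously on $(A_0,A_1)$ and equals $(8,\frac{19}8)$ at $\mathbf p_0$.

\noindent{\rm(ii)} Every geodesic of $S_{\mathbf p}$ of height at most $2.04$ is, up to orientation, the projection of some $\gamma_x$.

\noindent{\rm(iii)} For each $x\in\Sigma$ there is $m(x)\le\frac74$ such that
\[
M(\gamma_x)=\max\Big(\frac{2\Phi(x)}P,\ \frac{2\Psi(x)}Q,\ m(x)\Big).
\]
\end{lemma}

\begin{proof}
We check the numerical inequalities at $\mathbf p_0$, where the configuration of $T_-$ and $T_+$ is symmetric under $\xi\mapsto-\xi$. All of them are strict, so they persist nearby.

(i) Suppose that $x^+$ and $y^+$ begin with $w0$ and $w1$. Let $A_w$ be the product of the matrices along $w$, and let $(k_1,k_2)$ be its second row. Then
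\[
u(y)-u(x)=\frac{\eta-\xi}{(k_1\xi+k_2)(k_1\eta+k_2)},
\]
where $\xi$ and $\eta$ lie near the first and the second interval in \eqref{range}. For non-empty $w$, the four entries of $A_w$ are positive and uniformly comparable. Hence $r^+(w)=\|A_w\|^{-2}$ is a weight, and $u(y)-u(x)\asymp r^+(w)$. The same applies to $s$. Since $u$ and $s$ stay in a compact subset of $(0,\infty)$, the pair is admissible. The corner is clearly continuous, and at $\mathbf p_0$ it is $(4+4,\ \frac{17}8+\frac14)$.

(ii) Call \emph{short} the four sides of $R_0$ and $R_1$ that appear in \eqref{glue}, the edges of the attached polygon, and all their translates. By \eqref{table}, their $\lambda$-lengths are less than $0.9$. Let $M(\gamma)\le2.04$. Then $\gamma$ does not end at a vertex, and by Lemma~\ref{tile}~(i) it crosses no short edge. In particular it meets only translates of $T_\pm$, $R_0$ and $R_1$, and it crosses each quadrilateral from one of its two remaining sides to the other.

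Suppose that $\gamma$ meets $T_+$ or $T_-$. The short edges $A_0^n(v_0,A_0v_0)$, $n\in\ZZ$, form a chain which separates these triangles from the interval $(-\frac14,\frac14)$. Similarly, the short edges $A_1^n(v_\infty,A_1v_\infty)$ separate them from $\{|\xi|>\beta\}$. So both endpoints of $\gamma$ have absolute value in $[\frac14,\beta]$. If $\gamma$ crossed the two sides of $T_+$ issuing from $v_+$, its endpoints would satisfy $\frac14\le\xi<1<\eta\le\beta$. By \eqref{Mw},
\[
M(\gamma,v_+)=\frac1{1-\xi}+\frac1{\eta-1}\ge\frac43+\frac57=\frac{43}{21}>2.04,
\]
a contradiction. The same holds for $T_-$ and $v_-$. Thus $\gamma$ crosses the side $(v_0,v_\infty)$.

After a translation and a choice of orientation, $\gamma$ passes from $T_-$ to $T_+$. It then runs through $R_{x_0}$, $A_{x_0}T_-$ and $A_{x_0}T_+$ for some $x_0\in\{0,1\}$, and it continues in the same way in both directions. This defines $x\in\Sigma$. The forward endpoint of $\gamma$ lies in all the intervals $A_{x_0}\cdots A_{x_n}(0,\infty)$, so it is $u(x)$. In the same way, the backward endpoint is $-s(x)$.

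(iii) By \eqref{table}, the triangles $T_\pm$ satisfy \eqref{acute}. The quadrilaterals satisfy it because their diagonals are longer than their sides, and the attached triangles because they are equilateral. So Lemma~\ref{tile}~(ii) applies.

We have $A_{x_0}^{-1}\gamma_x=\gamma_{\sigma x}$. Between the sides $(v_0,v_\infty)$ and $A_{x_0}(v_0,v_\infty)$, the geodesic $\gamma_x$ crosses $T_+$, $R_{x_0}$ and $A_{x_0}T_-$. Each vertex of $R_{x_0}$ is a vertex of one of these two triangles. Therefore $M(\gamma_x)$ is the supremum of $M(\gamma_{\sigma^nx},w)$ over $n\in\ZZ$ and $w\in\{v_0,v_\infty,v_+,v_-\}$. By \eqref{Mw},
\[
M(\gamma_x,v_0)=\frac{2F(x)}P,\qquad M(\gamma_x,v_\infty)=\frac{2G(x)}Q.
\]
Finally, by \eqref{Mw} and \eqref{range},
\[
M(\gamma_x,v_+)=\Big|\frac1{1-u}-\frac1{1+s}\Big|\le\max\Big(\frac{32}{19},\ \frac89+\frac45\Big)<\frac74,
\]
and the same bound holds for $v_-$ by symmetry.
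\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_main}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix any $(A_0,A_1,\rho,\ell)$ close enough to its value at $\mathbf p_0$. By Lemma~\ref{coding}~(i), the pair \eqref{FG} is admissible and its corner is close to $(8,\frac{19}8)$. By Lemma~\ref{trap}, we can choose $(P_*,Q_*)$ so that
\[
\mathbf p=(A_0,A_1,\rho,\ell,P_*,Q_*)\in V\qquad\text{and}\qquad X(P_*,Q_*)=\Sigma_\theta
\]
with $\theta$ irrational. Put $S=S_{\mathbf p}$.

By Lemma~\ref{coding}~(ii) and (iii), the geodesics of $S$ of height at most $2$ are, up to orientation, exactly the projections of the $\gamma_x$ with $x\in\Sigma_\theta$. By the last assertion of Lemma~\ref{trap}, none of them has height less than $2$. Hence $H(S)=2$, and these are the lowest geodesics.

The sequence $x$ records the successive passages of $\gamma_x$ through the two quadrilaterals of $S$. It is therefore periodic if $\gamma_x$ projects to a closed geodesic. Since $\Sigma_\theta$ has no periodic point, every closed geodesic has height greater than $2$.
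\end{proof}

\section{Proofs of Theorems~\ref{spectrum} and~\ref{size}}\label{sec_rest}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
We keep the notation of the proof of Lemma~\ref{trap}. Let $\Phi_k,\Psi_k$ be attached to $(F_k,G_k)$, write $c_k=(P_k,Q_k)$, and put $\psi_k=\varphi_{N_1}\cdots\varphi_{N_k}$. By Lemma~\ref{renorm}~(i),
\[
\Phi\circ\psi_k=\Phi_k,\qquad\Psi\circ\psi_k=\Psi_k.
\]
Fix $k$ and let $n=N_{k+1}+2$.

The pair $(F_k,G_k)$ has survivors at $c_*$, and they are shifts of images of $\varphi_{N_{k+1}}$. Let $y$ be a sequence whose gaps are all at least $n$. By Lemma~\ref{renorm}~(ii), $\Psi_k(y)\le Q_*$. Since $y$ is not a survivor, $\Phi_k(y)>P_*$. Also $\Phi_k(y)\le F_k(\mathbf0)=P_k$. Thus by Lemma~\ref{coding}~(iii),
\begin{equation}\label{value}
M(\gamma_{\psi_ky})=\frac{2\Phi_k(y)}{P_*}\in\Big(2,\frac{2P_k}{P_*}\Big].
\end{equation}

For $f=(f_1,f_2,\dots)\in\{n,n+1\}^{\mathbb N}$, let $z_f\in\Sigma$ have the successive gaps
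\[
\dots,\ n,\ n,\ n+3,\ f_1,\ f_2,\ \dots
\]
Consider a position, in any sequence, preceded by exactly $i$ zeros and followed by exactly $j$ zeros, where $i+j\le n+1$. In a gap of length $n+3$ there is a position with more than $i$ zeros before it and more than $j$ zeros after it, and $F_k$ is larger there. Hence $\Phi_k(z_f)$ is the maximum of $F_k$ over the $n+4$ positions of the long gap. Moreover, $\Phi_k(z_f)\ge\Phi_k(y)$ for every $y$ made of gaps $n$ and $n+1$.

Let $x_f$ be a sequence whose gaps to the right of the origin are obtained by concatenating the lists
\[
(\underbrace{n,\dots,n}_{m},\ n+3,\ f_1,\dots,f_m),\qquad m=1,2,\dots
\]
Its $\omega$-limit set consists of the shifts of $z_f$ and of some sequences made of gaps $n$ and $n+1$. By \eqref{LM} and \eqref{value},
\[
L\big(u(\psi_kx_f)\big)=\frac{2\Phi_k(z_f)}{P_*}.
\]

Suppose that $f$ and $f'$ first differ at the index $m$. At each of the $n+4$ positions of the long gap, $z_f$ and $z_{f'}$ have the same past, and their futures separate after at most $(n+4)(m+1)$ letters, always in the same sense. A weight decays at most exponentially. So by (b), there is $\kappa\in(0,1)$, independent of $f$, $f'$ and $m$, such that
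\[
|\Phi_k(z_f)-\Phi_k(z_{f'})|\ge\kappa^m.
\]
Thus $f\mapsto\Phi_k(z_f)$ is injective, and its inverse is H\"older continuous for the metric $2^{-m}$. Its image therefore has positive Hausdorff dimension, and so has $\LL(S)\cap(2,2P_k/P_*]$. Since $P_k\to P_*$ and $H(S)=2$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}]
Adding a diagonal to each of $R_0$ and $R_1$, we get an ideal triangulation of $S_{\mathbf p}$. Its $\lambda$-lengths are smooth functions of $\mathbf p$. Conversely, let $\lambda$-lengths near those of $\mathbf p_0$ be given, and place $T_+$ with its vertices at $0,1,\infty$. Then all the decorated vertices, the gluing maps $A_0,A_1$, and hence $\mathbf p$ are determined as smooth functions of the $\lambda$-lengths. By Fact~\ref{penner}, $\mathbf p$ is a system of local coordinates on $\TT_{g,1}\times\RR_{>0}$.

Multiplying all vectors by $\sqrt t$ replaces $(\rho,P,Q)$ by $(\sqrt t\rho,tP,tQ)$. It changes neither $(A_0,A_1,\ell)$ nor the underlying surface.

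Now let $(A_0,A_1,\rho,\ell,P)$ be any point close enough to its value at $\mathbf p_0$. By Lemma~\ref{trap}, choose $(P_*,Q_*)$ close to the corner of the pair \eqref{FG}, and put $t=P/P_*$. Then $t$ is close to $1$, and
\[
(A_0,A_1,\rho/\sqrt t,\ell,P_*,Q_*)\in V.
\]
By the proof of Theorem~\ref{main}, the corresponding surface belongs to $E_g$. It is also the surface with parameter $(A_0,A_1,\rho,\ell,P,tQ_*)$.

Hence the projection that forgets the coordinate $Q$ maps a subset of $E_g\times\RR_{>0}$ onto an open set of dimension $6g-4$. Lipschitz maps do not increase the Hausdorff dimension, and taking the product with an interval increases it by exactly one (see \cite{Fa}, Chapters 2 and 7). Therefore $\Hdim E_g+1\ge6g-4$.
\end{proof}

\section{Examples}

The family $S_{\mathbf p}$ also contains surfaces whose Hurwitz constant is attained by a closed geodesic. In that case the constant may or may not be isolated.

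\begin{example}\label{ex1}
Take $\mathbf p=\mathbf p_0$, so that $(P,Q)=(8,\frac{19}8)$ is the corner of $(F,G)$. If $x$ contains two ones, then $\Psi(x)>\hat G(\delta)=Q$. Thus $X(P,Q)$ consists of $\mathbf0$ and the shifts of $\delta$, and $\Phi=8$ on all of them. By Lemma~\ref{coding}, $H(S_{\mathbf p_0})=2$. The lowest geodesics are the closed geodesic of $A_0$ and one geodesic which spirals towards it in both directions.

The closed geodesic of $A_0^nA_1$ has height greater than $2$, and this height tends to $2$ as $n\to\infty$. So the Hurwitz constant of $S_{\mathbf p_0}$ is attained by a closed geodesic, but it is not isolated in the Lagrange spectrum.
\end{example}

\begin{example}\label{ex2}
Keep all coordinates of $\mathbf p_0$ except $Q$, and take $Q$ slightly smaller than $\frac{19}8$. Then $M(\gamma_{\mathbf0})=2$, while $M(\gamma_x)\ge19/(4Q)>2$ for every $x\ne\mathbf0$. By Lemma~\ref{coding}~(ii) and \eqref{LM}, the Hurwitz constant is $2$, and the Lagrange spectrum has no point in the interval
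\[
\Big(2,\ \min\Big(2.04,\frac{19}{4Q}\Big)\Big).
\]
Here the Hurwitz constant is isolated and is attained by a single closed geodesic, as in the classical case.
\end{example}

\end{document}
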